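\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\usepackage[margin=2.8cm]{geometry}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Gar}{Gar}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\dfl}{\Rightarrow}
\newcommand{\tfl}{\Rrightarrow}
\newcommand{\cl}[1]{\overline{#1}}
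\newcommand{\cell}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large SHARP FILLING BOUNDS FOR\\[3pt] COHERENT PRESENTATIONS OF ARTIN MONOIDS}

\bigskip\hrule height 1.5pt\bigskip

\begin{minipage}{12cm}\small
\noindent\textbf{Abstract --}
By a theorem of Gaussent, Guiraud and Malbos, every loop of braid moves in an Artin monoid can be filled with Tits-Zamolodchikov $3$-cells. We determine how many cells are needed. A loop of $N$ moves on words of length~$n$ has a filling with $O(N\min(n,\sqrt N))$ cells, and this is optimal for every Coxeter group with a finite parabolic subgroup of rank~$3$. For Garside's coherent presentations, the upper bound holds with an absolute constant. We extend the result to every dimension of every polygraphic resolution of finite type: the filling functions are Euclidean below the maximal rank of a finite parabolic subgroup, and at most linear from that rank on.

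\medskip\noindent\textbf{M.S.C. 2020 --} 20F36, 18N30, 20M05, 20F65.
\end{minipage}
\end{center}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section*{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. Two words on $S$ represent the same element of the Artin monoid $\B^+(W)$ when some sequence of braid moves leads from one to the other. There are usually many such sequences. Take the monoid $\B_4^+$, with generators $r,s,t$ and relations
\[
rsr=srs,\qquad rt=tr,\qquad sts=tst.
\]
The reduced expressions of the longest permutation carry a loop of moves that cannot be undone by exchanging independent moves. Each finite standard parabolic subgroup of rank~$3$ gives such a loop, which is the boundary of a \emph{Tits-Zamolodchikov $3$-cell}. Following work of Tits~\cite{Tits} and Deligne~\cite{Deligne}, Gaussent, Guiraud and Malbos proved that every loop of braid moves can be filled with these cells \cite[Theorem~4.1.1]{GGM}. In other words, they extend Artin's presentation into a \emph{coherent presentation} $\Art_3(W)$.

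Our purpose is to find the number of cells that a filling requires. Theorem~\ref{T:Artin} shows that, for loops of $N$ moves on words of length $n$, the worst case has order
\[
N\min\big(n,\sqrt N\big)
\]
whenever $\Art_3(W)$ has a $3$-cell at all. In $\B_4^+$, for example, the $q$-th powers of $r^2$, $(rsr)^2$ and $(rsrtsr)^2$ commute. Running through their six orderings gives a loop of $O(q^2)$ moves whose smallest filling has order $q^3$. More generally, let $d$ be the maximal rank of a finite standard parabolic subgroup. Theorem~\ref{T:All} shows that, in any polygraphic resolution of finite type of $\B^+(W)$, the cost of filling $k$-spheres has order $N\min(n,N^{1/k})$ for $2\leq k<d$, and is $O(N)$ for $k\geq d$.

The extensions of~\cite{GGM} that we know of are qualitative. Curien, \DJ uri\'c and Guiraud treat monoids with a Garside family~\cite{CDG}, and Tao and Travkin prove an $\infty$-categorical version of Deligne's theorem~\cite{TT}. Elias and Williamson relate coherence for Artin groups to the $K(\pi,1)$ conjecture~\cite{EW}, a proof of which is given in the recent preprint~\cite{OpenAI}; we do not use it. On the quantitative side, the number of braid moves between two words is studied in~\cite{HKN,Dehornoy}, and second order Dehn functions of groups and monoids in~\cite{ABBPW,WP}. The closest results are the Euclidean isoperimetric inequalities of Gromov~\cite{Gromov} and Wenger~\cite{Wenger}, and their version for combable groups by Behrstock and Dru\c tu~\cite{BD}, which covers spherical Artin groups. The fillings these results provide need not be cells of a presentation of the monoid, whose $1$-cells cannot be inverted.

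We define the filling functions in Section~\ref{S:Filling}. In Section~\ref{S:Garside}, we work in the coherent presentation attached to a Garside family, where the bound is $211\,N^{3/2}$ whatever the monoid and the family (Theorem~\ref{T:Garside}). The greedy normal form contracts a loop at a cost proportional to the number of moves times the length of the words; this kind of contraction is classical~\cite{CMW,DL}. The new step is Lemma~\ref{L:Width}. It shows that a loop of $N$ moves stays within distance $O(\sqrt N)$ of a single chain of divisors, so that one can contract the loop onto this chain instead.

Section~\ref{S:Higher} deals with higher dimensions. We prove a Euclidean inequality for cycles by the cutting method of Gromov and Wenger. We then show that, from dimension~$3$ on, filling a sphere by a strict cell costs exactly as much as filling its linearisation. The topological analogue of this fact is known~\cite{BBFS}, and it fails for $2$-spheres~\cite{Young}; this is why Section~\ref{S:Garside} uses a different argument. In Section~\ref{S:Artin}, we apply these results to the finite Garside families of Dehornoy, Dyer and Hohlweg~\cite{DDH}. The lower bounds come from counting wall crossings, an idea used one dimension lower in~\cite{HKN,Dehornoy}.

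Two questions are left open. For Artin's presentation, unlike Garside's, our constant depends on $W$, and we do not know whether it has to. We also prove nothing about the filling functions of Artin groups.

\section{Filling functions of presentations}\label{S:Filling}

\subsection{Sizes and volumes}

\subsubsection{Polygraphs}
We use the language of~\cite{GGM,GM}. Higher categories are strict. The $i$-source and $i$-target maps are $s_i$ and $t_i$, with no index in codimension one. The composition $\star_i$ is written in diagrammatic order, and $\star_0$ by juxtaposition. An $(\infty,1)$-polygraph $\Sigma$ consists of sets $\Sigma_k$ of generating $k$-cells. It freely generates an $\infty$-category $\Sigma^\top$ in which each cell $f$ of dimension at least $2$ has an inverse $f^-$. When $\Sigma$ has one $0$-cell, the $1$-cells are words and $\Sigma_2$ presents a monoid $M$. We write $\cl f$ for the element of $M$ represented by $s_1(f)$, and say that $f$ lies \emph{over} $\cl f$.

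A \emph{$k$-sphere} is a pair $(f,g)$ of parallel $k$-cells, and a \emph{filling} of it is a $(k+1)$-cell from $f$ to $g$. A \emph{$k$-loop} is a $k$-cell $f$ with $s(f)=t(f)$; we identify it with the sphere $(f,1_{s(f)})$. We call $\Sigma$ a \emph{polygraphic resolution} of $M$ if every $k$-sphere with $k\geq2$ has a filling. A \emph{coherent presentation} has generators up to dimension $3$ and fillings for all $2$-spheres. Adjoining all higher spheres as generators turns it into a polygraphic resolution.

\subsubsection{Filling functions}
For $k\geq2$, the \emph{size} $|f|$ of a $k$-cell is the least number of generating $k$-cells, or inverses of them, in an expression of $f$ as a composite. Cells of lower dimension are not counted. Thus a $2$-cell of size $N$ is a $\star_1$-composite of $N$ \emph{steps} $u\alpha^{\pm}v$, with $\alpha$ in $\Sigma_2$. The size of a sphere $(f,g)$ is $|f|+|g|$, and its \emph{volume} $\Vol(f,g)$ is the least size of a filling.

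The volume is symmetric and satisfies the triangle inequality. It does not increase when $f$ and $g$ are composed with the same cell of dimension at most $k$. Hence $\Vol(f,g)=\Vol(f\star_{k-1}g^-)$, and it is enough to fill loops. When $M$ is an Artin monoid, with length function $\ell$, we set
\[
\delta^k_\Sigma(n,N)=\sup\big\{\Vol(f,g)\;:\;(f,g)\text{ a $k$-sphere},\ |f|+|g|\leq N,\ \ell(\cl f)\leq n\big\}.
\]

\subsection{Ladders}

\subsubsection{Ladders between $2$-functors}
Let $P$ be a $2$-polygraph, possibly with several $0$-cells, and let $H,H':P^\top\to\Sigma^\top$ be $2$-functors. A \emph{ladder} from $H$ to $H'$ consists of a $1$-cell $e_x:H(x)\to H'(x)$ for each $0$-cell $x$, and a $2$-cell $\lambda_a:H(a)e_y\dfl e_xH'(a)$ for each generating $1$-cell $a:x\to y$. We extend $\lambda$ to paths, sending empty paths to identities, by
\[
\lambda_{uv}=H(u)\lambda_v\star_1\lambda_uH'(v).
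\]
The \emph{cost} of a $2$-cell $f:u\dfl v$ between paths from $x$ to $y$ is the volume of the sphere
\begin{equation}\label{E:Ladder}
\big(H(f)e_y\star_1\lambda_v\,,\ \lambda_u\star_1e_xH'(f)\big).
\end{equation}

\begin{lemma}\label{L:Ladder}
If every generating $2$-cell of $P$ has cost at most $K$, then every $2$-loop $f$ of $P^\top$ with $0$-target $y$ satisfies $\Vol(H(f)e_y)\leq K|f|+\Vol(H'(f))$.
\end{lemma}

\begin{proof}
The cost is subadditive under $\star_1$ and unchanged by inversion. Consider a step $p\alpha q$ with $\alpha:u\dfl v$. By the exchange relations, its sphere~\eqref{E:Ladder} is the image of the sphere of $\alpha$ under
\[
h\longmapsto H(pu)\lambda_q\star_1H(p)\,h\,H'(q)\star_1\lambda_pH'(vq).
\]
So each step costs at most $K$, and $f$ costs at most $K|f|$. If $f$ is a loop on $u$, this bounds the volume between $H(f)e_y$ and $\lambda_u\star_1e_xH'(f)\star_1\lambda_u^-$. The latter loop has volume at most $\Vol(H'(f))$.
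\end{proof}

We deduce the usual invariance under change of presentation, compare~\cite{WP}.

\begin{lemma}\label{L:Transfer}
Let $\Sigma$ and $\Upsilon$ be finite coherent presentations of a monoid. There is a constant $K$ such that, for each $2$-loop $f$ of $\Sigma^\top$, some $2$-loop $f'$ of $\Upsilon^\top$ over $\cl f$ satisfies
\[
|f'|\leq K|f|\qquad\text{and}\qquad\Vol(f)\leq K|f|+K\Vol(f').
\]
\end{lemma}

\begin{proof}
Choosing images of the generators dimension by dimension, we get $3$-functors $\Phi:\Sigma^\top\to\Upsilon^\top$ and $\Psi:\Upsilon^\top\to\Sigma^\top$ that induce the identity of the monoid. By finiteness, they multiply sizes by at most a constant. Any choice of $2$-cells $a\dfl\Psi\Phi(a)$, for $a$ in $\Sigma_1$, is a ladder from the identity to $\Psi\Phi$ in which $e$ is the empty word. The finitely many generating $2$-cells have finite cost. Apply Lemma~\ref{L:Ladder} and take $f'=\Phi(f)$.
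\end{proof}

\subsection{Linearisation}

\subsubsection{Graded bimodules}
A \emph{graded bimodule} over a monoid $M$, also called a natural system, is a $\Zb M$-bimodule $D=\bigoplus_{w\in M}D(w)$ such that $xD(w)y\subseteq D(xwy)$. The free one on generators $\gamma$ of degrees $\cl\gamma$ has the $\Zb$-basis of all $x[\gamma]y$, with $x,y\in M$. We write $\|\cdot\|$ for the $\ell^1$-norm in this basis. A morphism from a finitely generated free graded bimodule to a free one is Lipschitz. For a cycle $z$ in a complex of free graded bimodules, $\Fill(z)$ is the least norm of a chain with boundary $z$.

\subsubsection{The complex of a resolution}
Let $\Sigma$ be a polygraphic resolution of $M$, and let $C_k(\Sigma)$ be free on $\Sigma_k$. Each $k$-cell $f$, with $k\geq1$, has a \emph{linearisation} $[f]$ in $C_k(\Sigma)$, of degree $\cl f$. It vanishes on identities and satisfies
\[
[fg]=[f]\cl g+\cl f[g],\qquad\qquad[f\star_ig]=[f]+[g]\quad(i\geq1).
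\]
Thus $\|[f]\|\leq|f|$ for $k\geq2$. Put $\partial[f]=[s(f)]-[t(f)]$ for $k\geq2$, and $\partial[u]=\cl u[\bullet]-[\bullet]\cl u$ for a word $u$. We use the following results of Guiraud and Malbos~\cite{GM}.
\begin{enumerate}[\bf(R1)]
\item The complex $C_*(\Sigma)$ is a free resolution of the graded bimodule $\Zb M$ (Theorem~5.4.3).
\item A polygraphic resolution has a normalisation strategy (Section~3). In particular, for each word $u$, one can choose fillings $\theta(f):1_u\tfl f$ of all the $2$-loops $f$ on $u$ so that $\theta(f\star_1g)=\theta(f)\star_1\theta(g)$.
\item A finite reduced convergent presentation extends to a polygraphic resolution of \emph{finite type}, that is, with finitely many generators in each dimension (Theorem~4.5.3).
\end{enumerate}

\section{Fillings in Garside's coherent presentation}\label{S:Garside}

In this section, $M$ is a left-cancellative monoid with no invertible element other than $1$. We write $x\leq y$ when $y=xa$ for some $a$, and then put $a=x^{-1}y$. We assume that each interval $[1,w]$ is finite, and that two elements with a common upper bound have a least one, $x\vee y$. Artin monoids~\cite{BS} and Garside monoids have these properties.

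\subsection{Garside families}

\subsubsection{The presentation}
A \emph{Garside family} is a generating subset $F$ of $M$ that contains $1$ and is closed under right divisors and under $\vee$, whenever $\vee$ is defined. Examples are $M$ itself, the copy of $W$ in $\B^+(W)$, and the divisors of the Garside element in a Garside monoid. Every finitely generated Artin monoid has a finite Garside family \cite[Theorems~1.1 and~1.2]{DDH}.

The polygraph $\Gar_3(F)$ has the elements of $F\setminus\{1\}$ as generating $1$-cells, and the generating cells
\[
\alpha_{a,b}:a|b\dfl ab,\qquad\qquad
A_{a,b,c}:(\alpha_{a,b}|c)\star_1\alpha_{ab,c}\tfl(a|\alpha_{b,c})\star_1\alpha_{a,bc},
\]
for $ab\in F$ and for $ab,abc\in F$, respectively. The bar denotes concatenation. We read the letter $1$ as the empty word, and a cell $\alpha$ or $A$ with an index equal to $1$ as an identity. For a Garside family of an Artin monoid or of a Garside monoid, $\Gar_3(F)$ is a coherent presentation~\cite{GGM,CDG}. We prove the following quantitative form of this result.

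\begin{theorem}\label{T:Garside}
Let $F$ be a Garside family. In $\Gar_3(F)^\top$, a $2$-sphere of size at most $N$ over a product of $p$ elements of $F$ has volume at most
\[
N\min\big(3p,\ 211\sqrt N\big).
\]
\end{theorem}

\subsubsection{The complex of divisors}
Fix $w$ in $M$. For $x$ and $y$ in $[1,w]$, we write $x\to y$ if $x\leq y$ and $x^{-1}y\in F$; this includes the case $x=y$. Let $X_w$ be the simplicial complex whose simplices are the chains $x_0<\dots<x_k$ of $[1,w]$ with $x_i\to x_j$ for all $i<j$.

If $x\to y$ and $x\to y'$, then $x\to y\vee y'$, because $F$ is closed under $\vee$. So there is a greatest element $\sigma x$ of $[1,w]$ such that $x\to\sigma x$.

\begin{lemma}\label{L:Sigma}
The following properties hold in $[1,w]$.
\begin{enumerate}[\bf i)]
\item If $x\to z$ and $x\leq y\leq z$, then $y\to z$.
\item If $x\to y$ and $x'\to y'$, then $x\vee x'\to y\vee y'$.
\item The map $\sigma$ preserves the order, and $x\to y$ implies $y\to\sigma x\to\sigma y$.
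\item If a walk of $r$ edges of $X_w$, taken in any directions, joins $x$ to $y$, then $y\leq\sigma^rx$. In particular, $\sigma^p$ is constant with value $w$ when $w$ is a product of $p$ elements of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property i) is closure under right divisors. Next we show that
\begin{equation}\label{E:Residual}
x\to y\ \text{ and }\ x\leq z\qquad\text{imply}\qquad z\to y\vee z.
\end{equation}
Choose a path $x=z_0\to\dots\to z_r=z$. If $z_i\to y\vee z_i$, then joining with $z_i\to z_{i+1}$ gives $z_i\to y\vee z_{i+1}$, and i) gives $z_{i+1}\to y\vee z_{i+1}$. This proves~\eqref{E:Residual} by induction.

For ii), apply~\eqref{E:Residual} to both arrows with $z=x\vee x'$, and join the results. For iii), if $x\leq z$, then $z\to\sigma x\vee z$, so $\sigma x\leq\sigma z$. If $x\to y$, then $x\leq y\leq\sigma x\leq\sigma y$, and i) applies twice. Finally, adjacent vertices $y$ and $y'$ satisfy $y'\leq\sigma y$, so iv) follows from iii).
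\end{proof}

\subsection{Deformation of a loop}

\subsubsection{Admissible maps}
An edge, triangle or tetrahedron $(x_0,\dots,x_k)$ of $X_w$, possibly with repeated vertices, determines a $k$-cell $\cell{x_0,\dots,x_k}$ of $\Gar_3(F)^\top$. This is the letter, the cell $\alpha$ or the cell $A$ indexed by the quotients $x_{i-1}^{-1}x_i$. It is an identity when a vertex is repeated.

Let $f$ be a $2$-loop over $w$, written as a composite of $N\geq1$ steps. The prefixes of the successive words form directed paths $\pi_0,\pi_1,\dots,\pi_N=\pi_0$ from $1$ to $w$ in $X_w$. Two consecutive paths differ by a triangle. Let $P$ be the subcomplex made of these paths and triangles. Every vertex and every edge of $P$ lies on some $\pi_j$. We view $P$ as a $2$-polygraph whose generating cells are its simplices, so that $f$ lifts to a loop of $P^\top$ with $N$ steps.

A map $h$ from the vertices of $P$ to $[1,w]$ is \emph{admissible} if $hw=w$, and $hx\to hy$ for each edge $x\to y$ of $P$. It induces a $2$-functor $(x_0,\dots,x_k)\mapsto\cell{hx_0,\dots,hx_k}$ on $P^\top$, and we write $h(f)$ for the image of the lifted loop. The inclusion gives back $f$. By Lemma~\ref{L:Sigma}, admissible maps are closed under composition with $\sigma$ and under pointwise joins.

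\begin{lemma}\label{L:Cone}
If $h$ is admissible, then $\Vol(h(f))\leq3N+\Vol(\sigma h(f))$. Consequently, $\Vol(f)\leq3pN$ when $w$ is a product of $p$ elements of $F$.
\end{lemma}

\begin{proof}
We build a ladder with $e_x=\cell{hx,\sigma hx}$, so that $e_w$ is empty. For an edge $x\to y$, the $2$-cell $\lambda$ inserts the vertex $\sigma hx$ in the path $(hx,hy,\sigma hy)$ and then deletes $hy$. Both triangles exist by Lemma~\ref{L:Sigma}.

Let $(x,y,z)$ be a triangle of $P$. Give the names $0,1,\dots,5$ to the terms of the chain
\[
hx\leq hy\leq hz\leq\sigma hx\leq\sigma hy\leq\sigma hz.
\]
Any four consecutive terms form a simplex, by Lemma~\ref{L:Sigma}. Write $\{i_1\cdots i_r\}$ for the $2$-cell that starts from the path $012345$ and deletes $i_1,\dots,i_r$ in this order. The two sides of the sphere~\eqref{E:Ladder} pass through the paths
\[
0125,\ 025,\ 0235,\ 035\qquad\text{and}\qquad0125,\ 01245,\ 0145,\ 01345,\ 0345,\ 035.
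\]
The exchange relations give $\{431\}=\{413\}$ and $\{214\}=\{421\}$, so these two sides equal
\[
\{43\}^-\star_1\{412\}\qquad\text{and}\qquad\{34\}^-\star_1\{32\}\star_1\{23\}^-\star_1\{421\}.
\]
The tetrahedra $2345$, $1234$ and $0123$ respectively turn $\{34\}$ into $\{43\}$, $\{32\}$ into $\{23\}$, and $\{421\}$ into $\{412\}$. So each triangle costs at most $3$, and Lemma~\ref{L:Ladder} gives the first claim. The second follows because $\sigma^p$ is constant, so that $\sigma^p(f)$ is an identity.
\end{proof}

\begin{lemma}\label{L:Step}
If $h$ and $h'$ are admissible and $hx\to h'x$ for every vertex $x$ of $P$, then $\Vol(h(f))\leq84N+\Vol(h'(f))$.
\end{lemma}

\begin{proof}
Take $e_x=\cell{hx,h'x}$. For an edge $x\to y$, put $c=hy\vee h'x$. Then $hx\to c$ and $c\leq h'y$. By Lemma~\ref{L:Sigma}~i), we have four triangles
\[
(hy,c,h'y),\qquad(hx,hy,c),\qquad(hx,h'x,c),\qquad(h'x,c,h'y).
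\]
In this order, they give a $2$-cell $\lambda$ of size at most $4$ from the path $(hx,hy,h'y)$ to the path $(hx,h'x,h'y)$. For a triangle $(x,y,z)$, the sphere~\eqref{E:Ladder} then has size at most $2+3\cdot4=14$. It lies over $(hx)^{-1}h'z$, which is a product of two elements of $F$. By Lemma~\ref{L:Cone}, applied over this element, its volume is at most $3\cdot2\cdot14=84$. We conclude by Lemma~\ref{L:Ladder}.
\end{proof}

\subsection{Contraction onto a chain}

\begin{lemma}\label{L:Width}
Let $R=\lfloor\sqrt{2N}\rfloor+1$. There is an admissible map $\kappa$ that takes at most two values on each triangle of $P$, and such that $x\leq\kappa x\leq\sigma^Rx$ for every vertex $x$ of $P$.
\end{lemma}

\begin{proof}
Consider the walks from $1$ to $x$ in $P$, where edges may be taken in both directions. The \emph{level} $\varphi(x)$ is the least number of edges taken forwards in such a walk. Every edge $x\to y$ satisfies $\varphi(x)\leq\varphi(y)\leq\varphi(x)+1$, so a triangle meets at most two levels. For $0\leq i\leq\varphi(w)$, let $\kappa_i$ be the join of all the vertices of level at most $i$. Then $\kappa_0=1$.

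We claim that $\kappa_i\to\kappa_{i+1}$. Let $x$ have level $i+1$, and let $y\to z$ be the last forward edge of an optimal walk to $x$. Then $x\leq z$, $\varphi(y)=i$ and $\varphi(z)=i+1$. Hence $\kappa_{i+1}$ is the join of $\kappa_i$ and of the ends of the edges from level $i$ to level $i+1$. The origins of these edges are below $\kappa_i$, so Lemma~\ref{L:Sigma}~ii) proves the claim. Thus $\kappa x=\kappa_{\varphi(x)}$ defines an admissible map. It takes at most two values on each triangle, and $x\leq\kappa x$.

For $0\leq i<\varphi(w)$, each path $\pi_j$ has exactly one edge from level $i$ to level $i+1$. Let $y_{i,j}$ be its origin, and let $N_i$ be the number of indices $j$ with $y_{i,j-1}\neq y_{i,j}$. For such an index, both edges belong to the triangle of the $j$-th step. So the two origins are adjacent, and this triangle meets exactly the levels $i$ and $i+1$. We deduce that
\[
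\sum_iN_i\leq N\qquad\text{and}\qquad y_{i,j'}\leq\sigma^{N_i}y_{i,j}\quad\text{for all $j$ and $j'$}.
\]
Every vertex of level at most $i$ is below some $y_{i,j'}$. Therefore $\kappa_i\leq\sigma^{N_i}y_{i,j}$ for every $j$.

Now let $x$ be a vertex of $\pi_j$, of level $m$, and let $\rho$ be the least integer such that $\kappa_m\leq\sigma^\rho x$. Since $\kappa_m\leq\sigma^m1$, we have $\rho\leq m$. For $1\leq r\leq\rho$, we have $y_{m-r,j}\leq x$, and so
\[
\kappa_m\leq\sigma^r\kappa_{m-r}\leq\sigma^{r+N_{m-r}}x.
\]
This gives $N_{m-r}\geq\rho-r$. Summing over $r$, we get $N\geq\rho(\rho-1)/2$, hence $\rho\leq R$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{T:Garside}}
It is enough to treat a loop $f$ as above, and Lemma~\ref{L:Cone} gives the bound $3pN$. For the other bound, consider the admissible maps
\[
h_i(x)=\sigma^Rx\vee\sigma^i\kappa x\qquad(0\leq i\leq R).
\]
We have $h_ix\to h_{i+1}x$ by Lemma~\ref{L:Sigma}~ii). Lemma~\ref{L:Width} gives $h_0=\sigma^R$ and $h_R=\sigma^R\kappa$. The map $h_R$ sends each triangle to a degenerate one, so $h_R(f)$ is an identity. Applying Lemma~\ref{L:Cone} $R$ times and then Lemma~\ref{L:Step} $R$ times, we obtain
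\[
\Vol(f)\leq87RN\leq87(\sqrt2+1)N^{3/2}\leq211N^{3/2}.\tag*{\qedsymbol}
\]

\section{Fillings in higher dimensions}\label{S:Higher}

\subsection{Garside's resolution}

We keep the hypotheses of Section~\ref{S:Garside}. Let $G_*(F)$ be the direct sum over $w$ of the oriented chain complexes of the $X_w$. Writing the simplex $x_0<\dots<x_k$ of $X_w$ as
\[
x_0\,[\,x_0^{-1}x_1\,|\cdots|\,x_{k-1}^{-1}x_k\,]\,x_k^{-1}w
\]
makes $G_*(F)$ a complex of free graded bimodules, which is of finite type when $F$ is finite. It is the bimodule form of a complex studied in~\cite{CMW,DL}. For $F=M$, it is the normalised bar resolution, which we denote by $B_*(M)$.

\begin{proposition}\label{P:Euclid}
For each $k\geq1$, there is a constant $K_k$, depending only on $k$, with the following property. If $w$ is a product of $p$ elements of $F$, then every $k$-cycle $z$ of $X_w$ satisfies
\[
\Fill(z)\leq(k+1)p\,\|z\|\qquad\text{and}\qquad\Fill(z)\leq K_k\|z\|^{1+1/k}.
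\]
In particular, since each $X_w$ is connected, $G_*(F)$ is a free resolution of $\Zb M$.
\end{proposition}

\begin{proof}
Let $h$ and $h'$ be simplicial maps such that $\{hx_0,\dots,hx_i,h'x_i,\dots,h'x_k\}$ is a simplex for each simplex $x_0<\dots<x_k$ of $z$ and each $i$. The usual prism operator then gives
\begin{equation}\label{E:Prism}
\Fill(h_*z-h'_*z)\leq(k+1)\|z\|.
\end{equation}
The pair $(\sigma,\mathrm{id})$ satisfies this condition, because $x_i\leq\dots\leq x_k\leq\sigma x_0\leq\dots\leq\sigma x_i$ is a simplex by Lemma~\ref{L:Sigma}. Simplicial maps do not increase norms and $\sigma^p$ is constant, so the first inequality follows.

Distances are measured in the $1$-skeleton of $X_w$. Suppose that all the vertices of $z$ are within distance $D$ of a vertex $v$, and put $h_j(x)=\sigma^Dx\vee\sigma^jv$. By Lemma~\ref{L:Sigma}~ii), inequality~\eqref{E:Prism} applies to each pair $(h_j,h_{j+1})$. By Lemma~\ref{L:Sigma}~iv), on the vertices of $z$, the map $h_0$ equals $\sigma^D$ and $h_{2D}$ is constant. Hence
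\begin{equation}\label{E:Diameter}
\Fill(z)\leq3(k+1)D\,\|z\|.
\end{equation}

We prove the second inequality by induction on $k$, and then on $N=\|z\|$. Since $N\mapsto N^{1+1/k}$ is superadditive, we may assume that the support of $z$ is connected. For $k=1$, its diameter is at most $N$, and~\eqref{E:Diameter} gives $K_1=6$.

Let $k\geq2$, and choose $\varepsilon\in(0,1]$ with $K_{k-1}((k+1)\varepsilon)^{k/(k-1)}\leq1/2$. For a vertex $v$ of $z$, let $z_r$ be the part of $z$ made of the simplices that have a vertex within distance $r$ of $v$. Put $\beta_v(r)=\|z_r\|\geq1$. A face occurring in $\partial z_r=-\partial(z-z_r)$ has all its vertices at distance exactly $r+1$ from $v$. Therefore
\[
\|\partial z_r\|\leq(k+1)\big(\beta_v(r+1)-\beta_v(r)\big).
\]

Assume first that, for some $v$ and $r$, the number $m=\beta_v(r)$ satisfies
\[
m\leq4^{-k}N\qquad\text{and}\qquad\beta_v(r+1)-m\leq\varepsilon m^{1-1/k}.
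\]
By induction on $k$, we have $\partial z_r=\partial c$ for a chain $c$ with $\|c\|\leq m/2$. Then $z$ is the sum of the cycles $z_r-c$ and $z-z_r+c$. Their norms are at most $3m/2$ and $N-m/2$, and both are less than $N$. We have
\[
(3m/2)^{1+1/k}\leq\tfrac12mN^{1/k}\qquad\text{and}\qquad(N-m/2)^{1+1/k}\leq N^{1+1/k}-\tfrac12mN^{1/k},
\]
so the induction on $N$ concludes, whatever the value of $K_k$.

Otherwise, put $\eta=2^{-k}\varepsilon$. For $b\geq1$, we have $(b+\eta)^k\leq b^k+\varepsilon b^{k-1}$. So $\beta_v(r)^{1/k}$ increases by at least $\eta$ at each step, as long as $\beta_v(r)\leq4^{-k}N$. With $R=\lceil N^{1/k}/\eta\rceil$, it follows that $\beta_v(R)>4^{-k}N$ for every vertex $v$ of $z$. Vertices at distance at least $2R+2$ from each other count disjoint sets of simplices, so there cannot be $4^k$ of them. As the support is connected, its diameter is at most $4^k(2R+2)$. Now~\eqref{E:Diameter} gives the result, with $K_k=3(k+1)4^k(2/\eta+4)$.
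\end{proof}

\subsection{From chains to cells}

The next result holds for any monoid. Its proof uses the description of strict higher groupoids by crossed complexes, due to Brown and Higgins~\cite{BH}, and we recall the few identities that we need.

\begin{proposition}\label{P:Strict}
Let $\Sigma$ be a polygraphic resolution and let $k\geq3$. Every $k$-sphere $(f,g)$ of $\Sigma^\top$ satisfies $\Vol(f,g)=\Fill([f]-[g])$.
\end{proposition}

\begin{proof}
A filling $A$ satisfies $\partial[A]=[f]-[g]$ and $\|[A]\|\leq|A|$, which gives one inequality. We prove the other one in three steps.

Fix $w=\cl f$ and a word $u$ representing $w$. The $k$-cells over $w$ form a groupoid under $\star_1$, whose inverses we write $h^{-1}$. Let $E_j$ be the group of $j$-cells with $1$-source and $1$-target $u$, so that $E_2\subseteq\dots\subseteq E_k=E$. For $2\leq i<k$, the maps $s_i$ and $t_i$ are group retractions from $E$ onto $E_i$. The exchange relation between $\star_1$ and $\star_i$ gives
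\begin{equation}\label{E:Exchange}
h\star_ih'=h\star_1t_i(h)^{-1}\star_1h'\qquad\text{and}\qquad[\ker s_i,\ker t_i]=1.
\end{equation}

\smallskip\noindent\emph{Step 1: if $h\in E$ and $[h]=0$, then $h$ is trivial in the abelian group $Q=E/[E,E]E_{k-1}$.}
For a $k$-cell $h$ over $w$, let $\rho(h)$ be the class in $Q$ of $p\star_1h\star_1q$, where $p$ and $q$ are any $2$-cells that make this composite an element of $E$. The choice does not matter, since $E_2\subseteq E_{k-1}$. The map $\rho$ vanishes on identities and is additive for $\star_1$. By~\eqref{E:Exchange}, it is additive for every $\star_i$ with $i\geq1$.

Let $\gamma$ be in $\Sigma_k$, and let $x$ and $y$ be words with $\cl x\,\cl\gamma\,\cl y=w$. For a $2$-cell $p:x\dfl x'$, we have
\[
x\gamma y\star_1p\,t_1(\gamma)y=p\,s_1(\gamma)y\star_1x'\gamma y,
\]
and there is a similar identity for $y$. So $\rho(x\gamma y)$ depends only on the basis element $\cl x[\gamma]\cl y$. Every $k$-cell is a composite, under the $\star_i$ with $i\geq1$, of identities and cells $x\gamma^\pm y$. Hence $\rho(h)$ is a linear function of $[h]$.

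\smallskip\noindent\emph{Step 2: a $k$-loop $h$ over $w$ with $[h]=0$ is an identity.}
Put $U=\ker s_{k-1}$. Replacing $h$ by a conjugate of $h\star_1s(h)^{-1}$ by a $2$-cell, we may assume that $h\in U\cap\ker t_{k-1}$. Since $E=U\rtimes E_{k-1}$, the projection $E\to U/[U,E]$ is a homomorphism to an abelian group, and it kills $E_{k-1}$. By Step~1, we get $h\in[U,E]$.

Each $q\in E_2$ is the product of $\theta(q)\in\ker s_2$, given by (R2), and $\theta(q)^{-1}\star_1q\in\ker t_2$. So $E=\ker s_2\cdot\ker t_2$, and $Z=\ker s_2\cap\ker t_2$ is central by~\eqref{E:Exchange}. If $k\geq4$, then $U\subseteq Z$, so that $[U,E]=1$. If $k=3$, then $U=\ker s_2=Z\cdot\theta(E_2)$, and $[U,E]=[U,U]$ is contained in the subgroup $\theta(E_2)$. In this case $h=\theta(t_2h)=1$.

\smallskip\noindent\emph{Step 3: construction of a filling.}
Let $A=x\gamma^\pm y$ lie over $w$, with $\gamma$ in $\Sigma_{k+1}$. We can modify $A$ so that its source is $f$, using only cells of dimension at most $k$. For $i=1,\dots,k-1$ in turn, choose $(i+1)$-cells $p$ from $s_if$ to $s_iA$ and $q$ from $t_iA$ to $t_if$, and replace $A$ by $p\star_iA\star_iq$. These cells exist because $\Sigma$ is a resolution. Then replace $A$ by $f\star_{k-1}s(A)^-\star_{k-1}A$. The result has source $f$, size at most $1$, and linearisation $\pm\cl x[\gamma]\cl y$.

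Let $c$ be a chain of degree $w$ with $\partial c=[f]-[g]$. Repeating this construction for the $\|c\|$ terms of $c$, each time from the previous target, we get a cell $A$ from $f$ to some $f'$, with $[A]=c$ and $|A|\leq\|c\|$. Then $[f']=[g]$, and Step~2 applied to $f'\star_{k-1}g^-$ gives $f'=g$.
\end{proof}

\section{The filling functions of Artin monoids}\label{S:Artin}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $M=\B^+(W)$. For $I\subseteq S$, the subgroup $W_I$ generated by $I$ is finite exactly when $I$ has a common multiple in $M$. The join of $I$ is then the lift $\Delta_I$ of the longest element of $W_I$, and $\Delta_I^2$ commutes with the elements of $I$~\cite{BS}. Let $d$ be the largest cardinality of such a subset $I$.

\subsection{The main theorems}

By \cite[Theorem~4.1.1]{GGM}, there is a coherent presentation $\Art_3(W)$ of $M$ with generators $S$, the braid relations as $2$-cells, and one $3$-cell $Z_I$ over $\Delta_I$ for each three-element subset $I$ such that $W_I$ is finite. If $d\leq2$, it has no $3$-cell, and all the $2$-spheres have volume zero.

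\begin{theorem}\label{T:Artin}
Assume that $d\geq3$. There is a constant $K$, depending on $W$, such that for all $n,N\geq K$,
\[
K^{-1}N\min\big(n,\sqrt N\big)\;\leq\;\delta^2_{\Art_3(W)}(n,N)\;\leq\;KN\min\big(n,\sqrt N\big).
\]
For each generating $3$-cell $Z_I$, the lower bound is attained by loops whose fillings use only $Z_I$.
\end{theorem}

The inequalities are the case $k=2$ of the next theorem. That theorem applies for all $k$ to any polygraphic resolution of finite type. Such resolutions exist by (R3), since $M$ has a finite convergent presentation~\cite{DG}.

\begin{theorem}\label{T:All}
Let $k\geq2$, and let $\Sigma$ be a polygraphic resolution of $\B^+(W)$ with finitely many generators of dimension at most $k+1$. There is a constant $K$ such that:
\begin{enumerate}[\bf i)]
\item for all $n,N\geq1$, we have $\delta^k_\Sigma(n,N)\leq KN\min(n,N^{1/k})$;
\item if $k<d$ and $n,N\geq K$, then $\delta^k_\Sigma(n,N)\geq K^{-1}N\min(n,N^{1/k})$;
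\item if $k\geq d$, then $\delta^k_\Sigma(n,N)\leq KN$ for all $n$ and $N$.
\end{enumerate}
\end{theorem}

The three assertions are proved in the next three subsections. All implied constants are independent of $n$, $N$ and of the parameter $q$ introduced below.

\subsection{The upper bound}

Choose a finite Garside family $F$ of $M$. It contains $S$, so an element of length at most $n$ is a product of $n$ elements of $F$. For $k=2$, assertion i) follows from Theorem~\ref{T:Garside} and Lemma~\ref{L:Transfer}, applied to the finite coherent presentation $\Gar_3(F)$.

Let $k\geq3$. By (R1) and Proposition~\ref{P:Euclid}, the complexes $C_*(\Sigma)$ and $G_*(F)$ are free resolutions of $\Zb M$. So there are morphisms $\Phi:C_*(\Sigma)\to G_*(F)$ and $\Psi:G_*(F)\to C_*(\Sigma)$, and a homotopy $\chi$ with $\Psi\Phi-\mathrm{id}=\partial\chi+\chi\partial$. These maps are Lipschitz in dimensions at most $k+1$.

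Let $(f,g)$ be a $k$-sphere of size at most $N$ over an element of length at most $n$, and put $z=[f]-[g]$. By Proposition~\ref{P:Euclid}, we have $\Phi z=\partial c$ with $\|c\|=O(N\min(n,N^{1/k}))$. Then $z=\partial(\Psi c-\chi z)$, and Proposition~\ref{P:Strict} proves i).

\subsection{The lower bound}

Assume that $r=k+1\leq d$. Fix $I=\{a_1,\dots,a_r\}$ with $W_I$ finite, and put $z_j=\Delta^2_{\{a_1,\dots,a_j\}}$. These $r$ elements commute, and their images in $W$ are trivial. For $q\geq1$, let $\iota_q:\Nb^r\to M$ send the generator $e_j$ to $z_j^q$.

\subsubsection{Spheres of small size}
By (R3), the monoid $\Nb^r$ has a polygraphic resolution $\Upsilon$ of finite type, with $1$-cells $e_j$ and $2$-cells $e_je_i\dfl e_ie_j$ for $i<j$. We lift $\iota_q$ to an $\infty$-functor $\Phi_q:\Upsilon^\top\to\Sigma^\top$. Fix words $u_j$ representing $z_j$, and $2$-cells $u_ju_i\dfl u_iu_j$. Send $e_j$ to $u_j^q$, and each generating $2$-cell to a composite of $q^2$ copies of the corresponding fixed $2$-cell. Send each higher generator to a filling of least size of the image of its boundary. Then
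\begin{equation}\label{E:Small}
|\Phi_q(\gamma)|=O(q^j)\qquad\text{for $\gamma\in\Upsilon_j$ and $2\leq j\leq k$}.
\end{equation}
Indeed, for $j\geq3$, the image of the boundary of $\gamma$ has size $O(q^{j-1})$ by induction. It lies over an element of length $O(q)$, so assertion i) applies.

\subsubsection{A volume cocycle}
A word $b_1\cdots b_m$ on $S$ has the sequence of reflections $b_1\cdots b_i\cdots b_1$ in $W$, for $1\leq i\leq m$. A braid move permutes this sequence. So the number $\mu_j$ of its terms equal to $a_j$ depends only on the element of $M$, and we get a map $\mu:M\to\Zb^r$. It satisfies $0\leq\mu_j(xy)-\mu_j(x)\leq\ell(y)$, and $\mu(xy)=\mu(x)+\mu(y)$ when $x$ is trivial in $W$.

The sequence of $\Delta_J$ lists each reflection of $W_J$ once. So $\mu_i(z_j)$ equals $2$ if $i\leq j$, and $0$ otherwise. Hence $\det(\mu(z_1),\dots,\mu(z_r))=2^r$. Define a linear form $\omega$ on $B_r(M)$ by
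\[
\omega(x_0<\dots<x_r)=\det\big(\mu(x_1)-\mu(x_0),\dots,\mu(x_r)-\mu(x_0)\big).
\]
Up to a constant factor, this is the signed volume of an affine simplex of $\mathbb R^r$, so $\omega\partial=0$. The form $\omega$ is invariant under the right action of $M$, and under the left action of the elements that are trivial in $W$.

Choose a morphism of resolutions $\Psi:C_*(\Sigma)\to B_*(M)$, and put $\Omega=\omega\Psi$. The set $\Sigma_r$ is finite, and $\omega(x[b_1|\cdots|b_r]y)$ is bounded in terms of the lengths of the $b_i$. So $|\Omega(c)|\leq K'\|c\|$ for some constant $K'$. The form $\Omega$ vanishes on cycles, since they are boundaries. The linearisations of two fillings of the same sphere differ by a cycle. Therefore, for \emph{any} filling $A$ of a $k$-sphere $(f,g)$,
\begin{equation}\label{E:Calibration}
\Vol(f,g)\geq|\Omega[A]|/K'.
\end{equation}

\subsubsection{Spheres of large volume}
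Choose a morphism of resolutions $\Psi':C_*(\Upsilon)\to B_*(\Nb^r)$. We have two chain maps from $C_*(\Upsilon)$ to $B_*(M)$: the map $[\gamma]\mapsto\Psi[\Phi_q\gamma]$, and the composite of $\Psi'$ with the map induced by $\iota_q$. Both are morphisms of $\Nb^r$-bimodules, for the action through $\iota_q$, and both lift $\iota_q$. Since $C_*(\Upsilon)$ is free and $B_*(M)$ is a resolution, they are homotopic. Composing them with $\omega$ thus gives two cohomologous cocycles on
\[
\cl C_*=\Zb\otimes_{\Zb\Nb^r}C_*(\Upsilon)\otimes_{\Zb\Nb^r}\Zb.
\]

The map $\Psi'$ induces a homotopy equivalence from $\cl C_*$ to the normalised bar complex of $\Nb^r$ with trivial coefficients. Let $\sum_\gamma T_\gamma\gamma$ be a cycle of $\cl C_r$ whose image is homologous to the cycle
\[
\sum_{\tau\in\mathfrak S_r}\sgn(\tau)\,[e_{\tau(1)}|\cdots|e_{\tau(r)}].
\]
The integers $T_\gamma$ do not depend on $q$. Evaluating the two cocycles on this cycle, we get
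\[
\sum_{\gamma\in\Upsilon_r}T_\gamma\,\Omega[\Phi_q\gamma]=r!\,(2q)^r.
\]
Hence, for each $q$, some $\gamma$ in $\Upsilon_r$ satisfies $|\Omega[\Phi_q\gamma]|\geq q^r/\sum|T_{\gamma'}|$.

Consider the loop $f=\Phi_q(s\gamma)\star_{k-1}\Phi_q(t\gamma)^-$. By~\eqref{E:Small}, there is a constant $L$ such that $|f|\leq Lq^k$ and $\ell(\cl f)\leq Lq$. The $j$-th power of $f$ under $\star_{k-1}$ has a filling with linearisation $j[\Phi_q\gamma]$. By~\eqref{E:Calibration}, its volume is at least a positive constant times $jq^{k+1}$. For $n,N\geq L$, take
\[
q=\big\lfloor\min\big(n/L,\,(N/L)^{1/k}\big)\big\rfloor\qquad\text{and}\qquad j=\big\lfloor N/(Lq^k)\big\rfloor.
\]
This power has size at most $N$ and lies over an element of length at most $n$. Its volume is at least a positive constant times $Nq$, which proves ii).

The loop lies over an element of the submonoid generated by $I$, and all the words representing this element use only letters of $I$. When $k=2$ and $\Sigma$ extends $\Art_3(W)$, the only generating $3$-cell that can occur in a filling is therefore $Z_I$. This completes the proof of Theorem~\ref{T:Artin}.

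\subsection{The linear bound}

The following lemma is the bimodule form of a bound that goes back to Squier~\cite{Squier}; see also~\cite{DL}. We may assume that $S$ is not empty.

\begin{lemma}\label{L:Ext}
For every graded bimodule $D$ and every $j>d$, we have $\Ext^j(\Zb M,D)=0$.
\end{lemma}

\begin{proof}
Let $a\neq1$, and let $I$ be the set of elements of $S$ below $a$. By the crosscut theorem \cite[Theorem~10.8]{Bjorner}, the order complex of the open interval $(1,a)$ is homotopy equivalent to the complex of subsets of $I$ whose join is not $a$. This complex is a simplex if $a\neq\Delta_I$, and a sphere of dimension $|I|-2$ if $a=\Delta_I$. In both cases, its reduced cohomology vanishes above dimension $d-2$.

A $j$-cochain on $B_*(M)$ assigns an element of $D(b_1\cdots b_j)$ to each symbol $[b_1|\cdots|b_j]$. The symbols with product $a$ correspond to the $(j-2)$-simplices of $(1,a)$. Suppose that a $j$-cocycle vanishes on the symbols whose product has length less than $m$. For each $a$ of length $m$, it restricts to a reduced $(j-2)$-cocycle of $(1,a)$ with values in $D(a)$, and this restriction is a coboundary. So we can make the cocycle vanish in length $m$ too, by subtracting the coboundary of a cochain supported in length $m$. The sum of these cochains over all $m$ is well defined, and its coboundary is the original cocycle.
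\end{proof}

\subsubsection{End of the proof of Theorem~\ref{T:All}}
Assume that $k\geq d$. If $k=2$, all the $2$-spheres of $\Art_3(W)$ have volume zero, and Lemma~\ref{L:Transfer} gives iii).

Let $k\geq3$, and let $D$ be the graded bimodule of cycles of $C_k(\Sigma)$. The surjection $\partial:C_{k+1}(\Sigma)\to D$ is a $(k+1)$-cocycle with values in $D$. By Lemma~\ref{L:Ext}, it factors as $\pi\partial$ for some morphism $\pi:C_k(\Sigma)\to D$, which is then the identity on $D$. Since $C_k(\Sigma)$ is free and finitely generated, $\pi$ lifts to a Lipschitz morphism $\chi:C_k(\Sigma)\to C_{k+1}(\Sigma)$ with $\partial\chi=\pi$. Every $k$-cycle $z$ is thus the boundary of $\chi z$, so that $\Fill(z)=O(\|z\|)$. Proposition~\ref{P:Strict} gives iii). \qed

\end{document}
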